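# The discrepancy of the lex-least de Bruijn sequence: sharp asymptotics and exact computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Heitsch proved that the lexicographically least binary de Bruijn sequence of order $n$ has discrepancy $\Theta(2^n\log n/n)$, and conjectured that the normalised discrepancy converges. We prove the conjecture: the discrepancy is asymptotic to $2^n\log_2 n/(en)$. We also find the second term, which oscillates and is given by the Takagi function, and the maximal order of the third. We then give a formula in terms of $\beta$-expansions whose additive error is only $2^{o(n)}$. The asymptotic formulas are proved for every alphabet size. Finally, we show that the binary discrepancy can be computed exactly in time polynomial in $n$.

## 1. Introduction

Fix $q\ge2$ and the alphabet $\{0,\dots,q-1\}$. Let $\mathcal L_n$ be the lexicographically least de Bruijn sequence of order $n$; it has length $q^n$. The *skew* of a word $w$ is $\operatorname{sk}(w)=|w|_0-|w|_{q-1}$, where $|w|_b$ counts occurrences of the letter $b$. Let $D(i)$ be the skew of the prefix of $\mathcal L_n$ of length $i$, and put
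$$\operatorname{disc}(\mathcal L_n)=\max_{0\le i\le q^n}|D(i)|.$$
For $q=2$ this is the definition of Cooper and Heitsch [4].

It also agrees with the definition in [1, 10], which maximises $|w|_b-|w|_c$ over all cyclic factors $w$ and all letters $b,c$. Indeed, $\mathcal L_n$ is generated from the seed $(q-1)^{n-1}$ by always appending the least letter that does not repeat an $n$-word (see [8]). So every prefix $w$ satisfies $|w|_0\ge\dots\ge|w|_{q-1}$, and hence $0\le|w|_b-|w|_c\le\operatorname{sk}(w)$ for $b<c$.

### Previous results

Answering a question of Graham, Cooper and Heitsch [4] proved for $q=2$ that
$$\operatorname{disc}(\mathcal L_n)=\Theta(2^n\log n/n).$$
They conjectured that $n\operatorname{disc}(\mathcal L_n)/(2^n\log n)$ has a limit. In [5] they evaluated $D$ exactly at the breakpoints following the words $0^j1^{n-j}$. The maximum need not occur at a breakpoint: for $n=10$ the largest breakpoint value is $105$, while the discrepancy is $120$. Gabric and Sawada [10] gave a $\Theta(2^n)$-time algorithm for the discrepancy and tabulated it up to $n=30$. To my knowledge, the estimate of [4] has remained the best asymptotic result, and the conjecture has remained open.

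### New results

Throughout, $n$ is large, implied constants depend only on $q$, and
$$\ell=\log_q n,\qquad \kappa=1-\frac1q .$$
Define
$$\varphi(x)=\min\{\operatorname{dist}(x,\mathbb Z),1/q\},\qquad T(x)=\sum_{j\ge0}q^{-j}\varphi(q^jx).$$
For $q=2$, $T$ is the Takagi function.

**Theorem 1.** *Let $\Lambda_n=\kappa n\,T\!\left(\frac1{\kappa n}\right)-\frac1{q-1}$. Then $\Lambda_n-\ell$ is a continuous $1$-periodic function of $\ell$, and*
$$\operatorname{disc}(\mathcal L_n)=\frac{q^n}{en}(\Lambda_n+R_n),\qquad -O\!\left(\frac{\ell^2}{n}\right)\le R_n\le\Big(\frac12+o(1)\Big)\frac{(\log_q\ell)^2}{\ell}.$$
*For $q=2$, the upper bound on $R_n$ is an asymptotic equality along the powers of $2$.*

*Every position at which $|D|$ is maximal equals $\big(1-\frac1e+O(\frac{\log\ell}{\ell})\big)q^n$. Moreover, uniformly in $x=i/q^n\in[0,1]$,*
$$D(i)=\frac{q^n}{n}\Big(\ell\,(1-x)\ln\frac1{1-x}+O(1)\Big).$$

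For $q=2$ the theorem gives
$$\operatorname{disc}(\mathcal L_n)=\frac{2^n}{en}\left(nT(1/n)-2+O\Big(\frac{(\log\log n)^2}{\log n}\Big)\right).$$
In particular the Cooper–Heitsch conjecture holds, with
$$\lim_{n\to\infty}\frac{n\operatorname{disc}(\mathcal L_n)}{2^n\ln n}=\frac1{e\ln2}.$$
The second term does oscillate: $\Lambda_n-\log_2n$ equals $-2$ for $n=2^m$ and $-\log_23$ for $n=3\cdot2^m$.

The next theorem determines the discrepancy up to an error $N^{o(1)}$, where $N=q^n$ is the length of the sequence. For $1<\beta\le q$, the greedy $\beta$-expansion of $x\in[0,1)$ has digits $\lfloor\beta\tau^{j}(x)\rfloor$, $j\ge0$, where $\tau(x)=\beta x\bmod1$. Let $\Delta(\beta)$ be the frequency of the digit $0$ minus the frequency of the digit $q-1$ in the expansion of Lebesgue-almost every $x$.

**Theorem 2.** *There is a constant $C=C(q)$ such that*
$$\Big|\operatorname{disc}(\mathcal L_n)-\sup_{1<\beta\le q}\beta^n\Delta(\beta)\Big|\le\exp\Big(C\,\frac{n\log\log n}{\log n}\Big).$$

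**Theorem 3.** *For $q=2$, the integer $\operatorname{disc}(\mathcal L_n)$ can be computed deterministically in time $n^{O(1)}$.*

### Tools and credit

A *necklace* is a word that is least among its rotations. Its *root* is the shortest word of which it is a power. We use the theorem of Fredricksen and Maiorana [8, 9]: $\mathcal L_n$ is obtained by listing the necklaces of length $n$ in increasing order and concatenating their roots. We also use a theorem of Parry, stated in Section 5.

The prefix code of Section 2 is, up to reversing the alphabet, the standard code of a $\beta$-shift [3, 7]. Similar decompositions are used to rank Lyndon words [12]. The appearance of Takagi-type functions in digit counting goes back to Trollope [14] and Delange [6].

## 2. An exact formula

For an infinite sequence $a=a_1a_2\cdots$, put $t=t(a)=\sum_ja_jq^{-j}$ and
$$\mathcal C(a)=\{a_1\cdots a_{j-1}b:\ j\ge1,\ a_j<b\le q-1\}.$$
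This is a prefix code. A word of length $m$ begins with a codeword if and only if it is greater than $a_1\cdots a_m$. Define
$$F(z)=\sum_{c\in\mathcal C(a)}z^{|c|},\quad E(z)=zF'(z),\quad G(z)=-\sum_{c\in\mathcal C(a)}\operatorname{sk}(c)z^{|c|},\quad U=\frac1{1-F}.$$
We write $H_j=[z^j]H$ for the coefficients of a series $H$. For $j\ge1$ we have $F_j=q-1-a_j$ and $|G_j|\le E_j\le(q-1)j$. The coefficient $U_j$ counts the words of length $j$ that are concatenations of codewords, so $U_j\le q^j$.

For every sequence $a$,
$$F(1/q)=1-t,\qquad G(1/q)=T(t).\tag{1}$$
To see this, note that the base-$q$ cylinders of the codewords partition $(t,1)$ up to a null set. This gives the first identity. Next, $q^{-j}\varphi(q^jt)$ is the integral over $(0,t)$ of the skew of the $(j+1)$st base-$q$ digit. It is therefore minus the same integral over $(t,1)$, namely $-\sum_{|c|>j}\operatorname{sk}(c_{j+1})q^{-|c|}$. Summing over $j$ gives the second identity.

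Call $a$ *admissible* if $a\ne0^\infty$ and $a_{i+1}a_{i+2}\cdots\ge a$ for all $i$. We use two kinds of admissible sequence:

* $v^\infty$, for any necklace $v\neq0^n$ of length $n$;
* any sequence that begins with $0^k$, $k\geq1$, and contains no other occurrence of $0^k$.

For admissible $a$, let $i(a)$ be the total length of the roots of the length-$n$ necklaces that are at most $a_1\cdots a_n$. Put $Q(a)=D(i(a))$. Every position in $[0,q^n]$ is within $n+1$ of $i(v^\infty)$ for some necklace $v\notin\{0^n,(q-1)^n\}$.

**Proposition 4.** *For admissible $a$,*
$$q^n-i(a)=[z^n]\,EU,\qquad Q(a)=[z^n]\,GU.$$

*Proof.* Let $W$ be the set of words of length $n$ all of whose rotations exceed $a_1\cdots a_n$. A necklace with root $y$ has $|y|$ distinct rotations, whose skews add up to $n\operatorname{sk}(y)$. Since $\operatorname{sk}(\mathcal L_n)=0$,
$$q^n-i(a)=|W|,\qquad Q(a)=-\frac1n\sum_{w\in W}\operatorname{sk}(w).\tag{2}$$

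Every nonempty suffix of a codeword begins with a codeword, because for $b>a_j$ admissibility gives
$$a_{i+1}\cdots a_{j-1}b>a_{i+1}\cdots a_j\ge a_1\cdots a_{j-i}.$$

Consider tilings of $\mathbb Z$ by intervals, each labelled with a codeword of its length, that are invariant under translation by $n$. Such a tiling spells the periodic extension of a word $w$ of length $n$. Its tiles have length at most $n$. By the suffix property, a codeword of length at most $n$ starts at every position, so $w\in W$.

Conversely, let $w\in W$ and extend it periodically. At each position $p$ a unique codeword starts, and it occupies an interval $I_p$ of length at most $n$. By the suffix property, $p'\in I_p$ implies $I_{p'}\subseteq I_p$. Hence the maximal intervals $I_p$ form an $n$-periodic tiling.

This is the only tiling that spells $w$. For if a tile $I_p$ were properly contained in some $I_{p'}$, then $p'$ would lie in an earlier tile. That tile would contain $I_{p'}$, and hence $I_p$, which is impossible.

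So $W$ is in bijection with the periodic tilings. There are $|c|\,U_{n-|c|}$ tilings in which the tile covering position $1$ has label $c$. There are $n\,U_{n-|c|}$ pairs consisting of a tiling and one of its tiles modulo $n$ with label $c$. Therefore
$$|W|=\sum_{|c|\le n}|c|\,U_{n-|c|},\qquad \sum_{w\in W}\operatorname{sk}(w)=n\sum_{|c|\le n}\operatorname{sk}(c)\,U_{n-|c|}.$$
Now apply (2). ∎

The case $q=2$, $a=0^j1^\infty$ recovers the breakpoint formulas of [5]. As an illustration, $a=00001(10)^\infty$ gives $Q(a)=1\,966\,761$ for $n=25$, while the discrepancy tabulated in [10] is $1\,966\,813$.

## 3. The dominant pole

Put $h(x)=T(x)/x-1/(q-1)$ for $0<x\le1$. From $T(x/q)=(x+T(x))/q$ and the continuity of $T$ we get
$$h(x/q)=h(x)+1,\qquad h(x)=\log_q(1/x)+O(1).\tag{3}$$
Since $\Lambda_n=h(1/(\kappa n))$, this proves the periodicity claim in Theorem 1. The $j$th summand of $T$ is $1$-Lipschitz and bounded by $q^{-j}$, so
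$$|T(x+s)-T(x)|\le|s|\big(\log_q(1/|s|)+O(1)\big)\qquad(0<|s|\le1).\tag{4}$$

Let $k=k(a)$ be the number of leading zeros of $a$, so that $q^{-k-1}\le t\le q^{-k}$. If $F(\zeta)=1$ has a solution $\zeta\in(0,1)$, that solution is unique, and we put
$$\delta=G(\zeta)/E(\zeta)\in[-1,1].$$

**Lemma 5.** *There is $k_0=k_0(q)$ such that the following hold for every admissible $a$ with $k\ge k_0$.*

*(a) The root $\zeta$ exists and lies in $(1/q,3/5)$. Moreover $\delta>0$, and*
$$\ln(q\zeta)=\kappa t+O(kt^2),\qquad E(\zeta)=1/\kappa+O(kt),\qquad \delta=\kappa t\,h(t)+O(k^2t^2).$$

*(b) Suppose that $2/3\le r<1$ and $(q-1)r^k/(1-r)\le1/2$; the value $r=2/3$ qualifies. Then $|U|\le2$ on $|z|=r$, the only pole of $U$ in $|z|<r$ is a simple pole at $\zeta$, and*
$$Q(a)=\delta\zeta^{-n}+O\Big(\frac{r^{-n}}{(1-r)^2}\Big),\qquad q^n-i(a)=\zeta^{-n}+O\Big(\frac{r^{-n}}{(1-r)^2}\Big).$$

*Proof.* Up to degree $k$, the series $F$ and $G$ agree with those of $0^\infty$, which are
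$$F_*(z)=\frac{(q-1)z}{1-z},\qquad G_*(z)=\frac{z(1-qz)}{(1-z)^2}.$$

(a) We have $F(1/q)=1-t$ and $F'\ge1$ on $(0,1)$. So $\zeta$ exists and lies in $(1/q,1/q+t]$. On this interval $z^k\le q^{-k}(1+qt)^k=O(t)$. The coefficient bounds then give, on the same interval,
$$F'(z)=F_*'(1/q)+O(kt)=q/\kappa+O(kt),$$
$$G'(z)=G_*'(1/q)+O(k^2t)=-1/\kappa^{2}+O(k^2t).$$
By (1) and the mean value theorem,
$$\zeta-\frac1q=\frac{\kappa t}{q}+O(kt^2),\qquad G(\zeta)=T(t)-\frac t{q-1}+O(k^2t^2).$$
All claims follow, since $h(t)=k+O(1)$.

(b) Write
$$1-F(z)=\frac{1-qz}{1-z}+\sum_{j>k}a_jz^j.$$
On $|z|=r$ the sum has modulus at most $1/2$. The fraction has modulus at least $1$, because
$$|1-qz|^2-|1-z|^2=(q-1)\big((q+1)r^2-2\operatorname{Re}z\big)\ge0.$$
Thus $|U|\le2$ on the circle. By Rouché's theorem, $1-F$ has exactly one zero inside it, counted with multiplicity.

On the circle, $E$ and $G$ are $O((1-r)^{-2})$. The residues of $GUz^{-n-1}$ and $EUz^{-n-1}$ at $\zeta$ are $-\delta\zeta^{-n}$ and $-\zeta^{-n}$. The residue theorem and Proposition 4 finish the proof. ∎

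**Lemma 6.** *Uniformly over admissible $a$, with $\lambda=\kappa nt$,*
$$Q(a)=\frac{q^n}{n}\Big(\lambda e^{-\lambda}h(t)+O(\ell^2/n)\Big),\qquad 1-\frac{i(a)}{q^n}=e^{-\lambda}+O(\ell/n).\tag{5}$$
*If $t\ge n^{-1/2}$, then $|Q(a)|\le q^n\exp(-n^{1/3})$.*

*Proof.* Suppose first that $t\ge n^{-1/2}$. Then $k<K:=\lfloor\ell/2\rfloor+1$, so no word of the set $W$ in (2) contains $0^K$. Hence
$$|Q(a)|\le|W|\le q^n(1-q^{-K})^{\lfloor n/K\rfloor}\le q^n\exp(-n^{1/3}).$$
Since $\lambda\ge\kappa\sqrt n$, the main terms in (5) are also absorbed by the error terms.

Now suppose that $t<n^{-1/2}$. Then $k\ge\ell/2-1$, and $kt=o(1)$ uniformly. Lemma 5(a) gives
$$(q\zeta)^{-n}=e^{-\lambda}+O\big(k\lambda^2e^{-\lambda/2}/n\big),\qquad n\delta=\lambda h(t)+O(k^2\lambda^2/n).$$
Therefore
$$n\delta\,(q\zeta)^{-n}=\lambda e^{-\lambda}h(t)+O\big(k^2(\lambda^2+\lambda^3)e^{-\lambda/2}/n\big).$$
Since $k=O(\ell+|\ln\lambda|)$, the error in $(q\zeta)^{-n}$ is $O(\ell/n)$ and the last error is $O(\ell^2/n)$. Now use Lemma 5(b) with $r=2/3$. ∎

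## 4. Proof of Theorem 1

Put $t_0=1/(\kappa n)$ and $\Lambda=\Lambda_n=h(t_0)=\ell+O(1)$. For $0<\lambda\le\kappa n$ let
$$\Phi(\lambda)=\lambda e^{1-\lambda}h(\lambda t_0).$$
By (5) and (3),
$$enq^{-n}Q(a)=\Phi(\kappa nt(a))+O(\ell^2/n),\qquad \Phi(\lambda)=\Lambda\,\lambda e^{1-\lambda}+O(1).\tag{6}$$

**The profile.** Given $i=xq^n$, choose an admissible $a$ with $|i(a)-i|\le n+1$. Then $1-x=e^{-\lambda}+O(\ell/n)$. The function $y\ln(1/y)$ is Hölder continuous with exponent $1/2$ on $[0,1]$, so
$$\lambda e^{-\lambda}=(1-x)\ln\frac1{1-x}+O\big(\sqrt{\ell/n}\big).$$
Together with (6), this gives the stated formula for $D(i)$.

**The lower bound.** Let $\lambda\in[1/2,2]$. The base-$q$ expansion of $\lambda t_0$ has $k=\ell+O(1)$ leading zeros. Keep its first $2k$ digits and append $(q-1)^\infty$. The resulting sequence $a$ contains $0^k$ only once, so it is admissible. Also $t(a)=\lambda t_0+O(n^{-2})$.

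We have $\Phi(\kappa nt)=\kappa n\,e^{1-\kappa nt}\big(T(t)-t/(q-1)\big)$. By (4), replacing $\lambda t_0$ by $t(a)$ changes this by $O(\ell/n)$. Hence
$$R_n\ge\Phi(\lambda)-\Lambda-O(\ell^2/n)\qquad(1/2\le\lambda\le2).\tag{7}$$
Taking $\lambda=1$ gives $R_n\ge-O(\ell^2/n)$.

**The local expansion.** Choose an integer $j$ with $y=q^jt_0\in(\frac1{2q},\frac12]$. For $|u|\le1/2$, (3) gives
$$h((1+u)t_0)-\Lambda=h((1+u)y)-h(y)=\frac{T(y+uy)-T(y)}{y}+O(|u|).$$
Also $(1+u)e^{-u}=1-u^2/2+O(|u|^3)$. So for $u=O(\ell^{-1/2})$,
$$\Phi(1+u)-\Lambda=-\frac{\Lambda u^2}2+\frac{T(y+uy)-T(y)}{y}+O(|u|).\tag{8}$$

**The upper bound.** Call an admissible $a$ *extremal* if $i(a)$ is within $n+1$ of a position where $|D|$ is maximal. For such an $a$, write $\lambda=\kappa nt=1+u$. Then
$$|\Phi(\lambda)|=\Lambda+R_n+O(\ell^2/n)\ge\Lambda-O(\ell^2/n).$$
By (6), $\Phi(\lambda)$ is positive and $\lambda e^{1-\lambda}\ge1-O(1/\ell)$. Hence $u=O(\ell^{-1/2})$, and (8) applies.

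Use (4) together with the elementary bound $|u|\log_q(1/|u|)\le|u|\log_q\ell+O(1/\ell)$. This gives
$$-O(\ell^2/n)\le R_n\le-\frac{\Lambda u^2}{2}+|u|\big(\log_q\ell+O(1)\big)+O(1/\ell).$$
Maximising the quadratic in $|u|$ gives the upper bound on $R_n$. The same inequality forces
$$\kappa nt(a)=1+O(\log\ell/\ell)\qquad\text{for every extremal }a.\tag{9}$$
By (5), this locates the maximum as claimed.

**Sharpness.** Let $q=2$ and let $n$ be a power of $2$, so that $y=1/2$. For $0<u<1$ we have $T(\frac{1+u}2)=\frac12+\frac12(T(u)-u)$. The middle term on the right of (8) is therefore
$$T(u)-u=u\log_2(1/u)+O(u).$$
Taking $u=(\log_2\ell)/\ell$ in (7) and (8) gives $R_n\ge(\frac12-o(1))(\log_2\ell)^2/\ell$. ∎

## 5. Proof of Theorem 2

For $1<\beta\le q$, define the quasi-greedy expansion $d_1d_2\cdots$ of $1$ by
$$\rho_0=1,\qquad d_j=\lceil\beta\rho_{j-1}\rceil-1,\qquad\rho_j=\beta\rho_{j-1}-d_j\in(0,1].$$
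The partial sums $p_j=\sum_{i\le j}d_i\beta^{-i}=1-\beta^{-j}\rho_j$ are nondecreasing and tend to $1$.

We use Parry's theorem [13], in the form given in [2]. It states that $\beta\mapsto d$ is a bijection from $(1,q]$ onto the set of sequences over $\{0,\dots,q-1\}$ that do not end in $0^\infty$ and satisfy $d_{i+1}d_{i+2}\cdots\le d$ for all $i$.

Put $a_j=q-1-d_j$. Then $\beta\mapsto a=a(\beta)$ is a bijection from $(1,q)$ onto the admissible sequences that do not end in $(q-1)^\infty$. These include $v^\infty$ for every necklace $v\notin\{0^n,(q-1)^n\}$. Hence
$$\operatorname{disc}(\mathcal L_n)=\max_{1<\beta<q}|Q(a(\beta))|+O(n).\tag{10}$$
For $a=a(\beta)$ we have $F(z)=\sum_jd_jz^j$, so $\zeta=1/\beta$.

**We claim that $\delta=\Delta(\beta)$.** The intervals
$$J_{j,b}=p_{j-1}+\beta^{-j}[b,b+1)\qquad(j\ge1,\ 0\le b<d_j)$$
partition $[0,1)$. If $x\in J_{j,b}$ and $i<j$, then $0\le\beta^i(x-p_i)<\rho_i\le1$. So the greedy expansion of $x$ begins with $d_1\cdots d_{j-1}b$, and $\tau^j$ maps $J_{j,b}$ affinely onto $[0,1)$.

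It follows that the expansion of a uniformly random $x$ is a concatenation of independent, identically distributed blocks. The block $d_1\cdots d_{j-1}b$ has probability $\beta^{-j}$. These blocks are the images of the words of $\mathcal C(a)$ under the letter map $b\mapsto q-1-b$, which negates skew. So a block has mean length $E(\zeta)<\infty$ and mean skew $G(\zeta)$. The strong law of large numbers proves the claim.

**The range $t\ge n^{-1/2}$.** We have $F(1/q)=1-t$, and $F'$ is uniformly bounded on $[1/q,2/3]$. So $\zeta\ge1/q+cn^{-1/2}$ for some $c=c(q)>0$. With $|\delta|\le1$ and Lemma 6, this shows that both $\beta^n|\Delta(\beta)|$ and $|Q(a)|$ are at most $q^n\exp(-n^{1/3})$.

**The range $t<n^{-1/2}$.** Here $k\ge\ell/3$. Take $r=\exp(-6\ln\ell/\ell)$. Then $r^k\le\ell^{-2}$ and $1-r\ge1/\ell$, so Lemma 5 applies. It gives $\Delta(\beta)>0$ and
$$Q(a)=\beta^n\Delta(\beta)+O\big(\ell^2\exp(6n\ln\ell/\ell)\big).\tag{11}$$

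By Theorem 1, the maximum in (10) is attained in the second range. By (11), the supremum of $\beta^n\Delta(\beta)$ over that range equals $\operatorname{disc}(\mathcal L_n)$ up to the stated error. In particular it exceeds all values in the first range, and also the value at $\beta=q$, where $\Delta(q)=0$. ∎

## 6. Proof of Theorem 3

Let $q=2$. We show that a necklace at which the maximum occurs obeys a rule that determines all but $O(\log n)$ of its letters. The rule is a perturbed analogue of Kahane's description [11] of the maximum points of $T$ by balanced binary expansions.

Let $v$ be the necklace whose root contains the last letter of a prefix maximising $|D|$. For large $n$ we have $v\ne0^n$, and $a=v^\infty$ is extremal. All notation below refers to this $a$. By (9) and Lemma 5,
$$k=\ell+O(1),\qquad\zeta=\tfrac12+O(1/n),\qquad n\delta=\ell+O(\log\ell),\qquad \mu:=E(\zeta)=2+o(1).$$
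For every admissible $\tilde a$,
$$Q(\tilde a)\le \operatorname{disc}(\mathcal L_n)\le Q(a)+n.\tag{12}$$

Put $V=GU^2$. Integrate over $|z|=2/3$ as in Lemma 5(b). At $\zeta$, the function $U$ has a simple pole and $V$ has a double pole. We obtain a real number $\gamma$ such that, for $j\ge0$,
$$U_j=\frac{\zeta^{-j}}\mu+O\big((3/2)^j\big),\qquad V_j=\frac{(j\delta+\gamma)\zeta^{-j}}\mu+O\big((3/2)^j\big).\tag{13}$$
Taking $j=0$ shows that $\gamma=O(1)$. Since $\zeta<3/5$, (13) also holds for $j<0$, where $U_j=V_j=0$. Define
$$s_m=\operatorname{sk}(a_1\cdots a_m),\qquad\sigma_m=(n-m)\delta+\gamma-s_m,\qquad\varepsilon_m=\ell/n+n\ell\,2^{-m}.$$

**Lemma 7.** *Let $k<m\le n-3\ell$ and suppose $|\sigma_m|\le\ell$. Write $a=a_1\cdots a_mb$, and let $\tilde a=a_1\cdots a_m\tilde b$ be admissible, where $b$ and $\tilde b$ are infinite sequences. Put $x=t(b)$ and $\tilde x=t(\tilde b)$. Then*
$$T(\tilde x)-\sigma_m\tilde x\le T(x)-\sigma_mx+O(\varepsilon_m).$$

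*Proof.* Use tildes for the series of $\tilde a$, and put $f=\tilde F-F$ and $g=\tilde G-G$. Their coefficients vanish for $j\le m$. The hypothesis gives $s_m=O(\ell)$, so for $j>m$ we have $|f_j|\le1$ and $g_j=O(\ell+j-m)$. From $\tilde U=U(1+f\tilde U)$ we get
$$\tilde G\tilde U-GU=H+Hf\tilde U,\qquad\text{where } H=gU+fV.$$

We first bound the term $Hf\tilde U$. The seminorm $\|S\|=\sum_{j\le n}|S_j|2^{-j}$ is submultiplicative. We have $\|f\|\le2^{-m}$ and $\|g\|=O(\ell2^{-m})$. By (13) and $\zeta>1/2$, we have $\|U\|=O(n)$ and $\|V\|=O(n\ell)$. Since $0\le\tilde U_j\le2^j$,
$$\big|[z^n]Hf\tilde U\big|\le2^n\|H\|\,\|f\|=O(n\ell\,2^{n-2m}).$$

Next, insert (13) into $H_n=\sum_{j>m}(g_jU_{n-j}+f_jV_{n-j})$. The error terms add up to $O(\ell(3/2)^{n-m})$. The codewords of $a$ of length greater than $m$ are the words $a_1\cdots a_mc$ with $c\in\mathcal C(b)$, and similarly for $\tilde a$. So the main terms add up to $\mu^{-1}\zeta^{m-n}(\Psi(\tilde b)-\Psi(b))$, where
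$$\Psi(b)=\sum_{c\in\mathcal C(b)}\zeta^{|c|}\big(\sigma_m-\operatorname{sk}(c)-|c|\delta\big).$$
By (1) and the estimates $\zeta=\frac12+O(1/n)$, $|\sigma_m|\le\ell$ and $\delta=O(\ell/n)$,
$$\Psi(b)=\sigma_m(1-x)+T(x)+O(\ell/n),$$
and likewise for $\tilde b$.

Finally, $\zeta^{n-m}=O(2^{m-n})$ and $(3/4)^{n-m}\le(27/64)^{\ell}\le1/n$. Proposition 4 therefore yields
$$\mu\zeta^{n-m}\big(Q(\tilde a)-Q(a)\big)=\big(T(\tilde x)-\sigma_m\tilde x\big)-\big(T(x)-\sigma_mx\big)+O(\varepsilon_m).$$
By (12), the left side is at most $O(n2^{m-n})=O(n^{-2})$. ∎

Put $m_1=k+\lceil2\log_2\ell\rceil$ and $m_2=n-\lceil3\ell\rceil$.

**Lemma 8.** *There is an absolute constant $C_1$ such that, for $m_1\le m\le m_2$,*
$$\sigma_m>C_1\varepsilon_m\ \Rightarrow\ a_{m+1}=0,\qquad\sigma_m<-C_1\varepsilon_m\ \Rightarrow\ a_{m+1}=1.\tag{14}$$

*Proof.* In this range $\varepsilon_m=O(1/\ell)$. Since $s_{m_1}=\ell+O(\log\ell)$, the number $B=\max(3,|\sigma_{m_1}|)$ is $O(\log\ell)$. Note that
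$$\sigma_{j+1}-\sigma_j=\begin{cases}-1-\delta&\text{if }a_{j+1}=0,\\ \phantom{-}1-\delta&\text{if }a_{j+1}=1.\end{cases}\tag{15}$$
We argue by induction on $m$. Assume that $|\sigma_j|\le B$ for $m_1\le j\le m$. We prove (14) for $m$, and then $|\sigma_{m+1}|\le B$.

By (15), a run of zeros within positions $m_1+1,\dots,m$ has length at most $2B$. Consider the two sequences
$$a_1\cdots a_m(01)^\infty\qquad\text{and}\qquad a_1\cdots a_m(10)^\infty.$$
In each of them, every run of zeros other than the initial one has length at most $(m_1-k)+2B+1<k$. So both are admissible, and Lemma 7 applies with $\tilde x=1/3$ and with $\tilde x=2/3$.

We have $T(1/3)=T(2/3)=2/3$. Also $T\le2/3$ everywhere, because $\varphi(y)+\frac12\varphi(2y)\le\frac12$. Hence
$$\sigma_m(x-\tilde x)\le O(\varepsilon_m)\qquad\text{for }\tilde x\in\{1/3,\,2/3\}.$$
If $a_{m+1}=1$, then $x-1/3\ge1/6$, so $\sigma_m\le C_1\varepsilon_m$. If $a_{m+1}=0$, then $x-2/3\le-1/6$, so $\sigma_m\ge-C_1\varepsilon_m$. Here $C_1$ depends only on the constant in Lemma 7. This proves (14).

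If $|\sigma_m|\le1$, then $|\sigma_{m+1}|\le3\le B$. If $|\sigma_m|>1$, then $|\sigma_m|>C_1\varepsilon_m$, and (14) and (15) give $|\sigma_{m+1}|\le|\sigma_m|\le B$. ∎

**The candidate list.** Let $p=\lceil\ell\rceil$. For $2p\le m\le m_2$ we have $m\ge m_1$ and $\varepsilon_m\le2\ell/n$. Round $n\delta+\gamma$ and $\delta$ to the nearest multiples $\alpha'$ and $\delta'$ of $n^{-2}$. Then
$$0\le\alpha'\le2p,\qquad \frac p{2n}\le\delta'\le\frac{2p}n,\tag{16}$$
and $\alpha'-m\delta'-s_m$ differs from $\sigma_m$ by at most $2/n$.

Fix an integer $C_2\ge2C_1+2$ and put $\eta=C_2p/n$. By Lemma 8, the word $w=v$ satisfies the following for all $2p\le m\le m_2$:
$$\begin{aligned}\alpha'-m\delta'-\operatorname{sk}(w_1\cdots w_m)>\eta\ &\Rightarrow\ w_{m+1}=0,\\ \alpha'-m\delta'-\operatorname{sk}(w_1\cdots w_m)<-\eta\ &\Rightarrow\ w_{m+1}=1.\end{aligned}\tag{17}$$

The algorithm runs through all pairs $(\alpha',\delta')$ of multiples of $n^{-2}$ that satisfy (16). There are polynomially many. For each pair it lists, letter by letter, all words $w$ of length $n$ that satisfy (17).

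Skews are integers, so for $2p\le m\le m_2$ the rule (17) can leave $w_{m+1}$ free only when $\alpha'-m\delta'$ is within $\eta$ of an integer. The numbers $\alpha'-m\delta'$, $0\le m\le n$, lie in an interval of length at most $2p$, with spacing $\delta'\ge\eta/(2C_2)$. Hence only $O(\ell)$ values of $m$ have this property. A further $O(\ell)$ letters at the two ends of the word are free. Each list therefore has $2^{O(\ell)}=n^{O(1)}$ words, and one of the lists contains $v$.

**Evaluation.** For each listed word $w\ne0^n$ that is a necklace, compute $Q(w^\infty)$ by Proposition 4. This takes $O(n^2)$ arithmetic operations on integers of $O(n)$ bits. It gives the value of $D$ at the end of the root of $w$. Removing letters one at a time gives $D$ at every position in that root.

Output the largest absolute value found. Every number computed is a value of $D$, and a maximising position is among those examined. The output is therefore $\operatorname{disc}(\mathcal L_n)$. The finitely many small $n$ are handled by direct computation. ∎
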